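\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\er}{\mathcal{O}}
\newcommand{\monst}{\mathfrak{C}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
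\newtheorem{claim}[theorem]{Claim}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Universal covers and Kummer pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bays, Hart and Pillay which
classifies the ``universal covers'' of a rigid divisible commutative group
of finite Morley rank, and of their algebraic characterisation of the
exponential map of an abelian variety. Independent systems of models are
replaced by a single preservation result for Kummer theory over a subgroup,
followed by an induction on cardinality.
\end{abstract}

\section{Introduction}

\subsection{Exponential maps up to automorphism}

Let $\G=A\times\G_m^r$ be the product of a complex abelian variety and a
torus, either of which may be trivial, and let $\er$ be its ring of
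algebraic endomorphisms. The Lie algebra $L\G$ is an $\er$-module, and
$\exp:L\G\to\G(\C)$ is a surjective homomorphism of $\er$-modules. Bays,
Hart and Pillay showed that, over a number field, such a homomorphism can be
recovered up to automorphisms from the part lying above the torsion.

\begin{theorem}[\cite{BHP}]\label{thm:exp}
Assume that $\G$ and its endomorphisms are defined over a number field
$k_0\le\C$. Let $\rho,\rho':L\G\to\G(\C)$ be surjective $\er$-module
homomorphisms which have the same kernel and agree on its $\Q$-span. Then
$\rho'\sigma=\tau\rho$ for some $\tau\in\Aut(\C/k_0)$ and some $\er$-module
automorphism $\sigma$ of $L\G$ fixing the kernel pointwise.
\end{theorem}

Classical Kummer theory provides $\sigma$ above $\G(\Qbar)$. The main
problem is to pass from $\Qbar$ to $\C$, and in \cite{BHP} this is done by a
general classification theorem, which we now recall. Our purpose is to give
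a simpler proof of both results.

\subsection{Profinite covers and a plan of the proof}\label{ssec:plan}

Let $\G$ be a divisible commutative group of finite Morley rank, possibly
with further structure, in a countable language, and let $T:=\Th(\G)$.
Assume that $T$ is \emph{rigid}: in any model, each connected definable
subgroup of a cartesian power of the group is defined over
$\acl^\eq(\emptyset)$. As in \cite{BHP}, we name parameters so that these
subgroups are $\emptyset$-definable. The letters $H$ and $K$ are reserved
for them.

For an abelian group $J$, put
\[ \wh J:=\{(a_n)_{n>0} : a_n\in J,\ ma_{mn}=a_n\}\cong\Hom(\Q,J). \]
Let $\wh T$ be the theory of the two-sorted structure $(\wh\G,\G)$ which
carries the given structure on $\G$, the projections $\rho_n:\wh\G\to\G$,
and a predicate for each $\wh H$. Write $\rho:=\rho_1$.

\begin{theorem}[Classification]\label{thm:class}
For $i=1,2$, let $(\wt M^i,M^i)\vDash\wh T$, let $M^i_0\prec M^i$, and let
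$\wt M^i_0:=\rho^{-1}(M^i_0)$. Suppose given an isomorphism
$(\wt M^1_0,M^1_0)\to(\wt M^2_0,M^2_0)$ whose second component extends to an
isomorphism $M^1\to M^2$. Then it extends to an isomorphism
$(\wt M^1,M^1)\to(\wt M^2,M^2)$.
\end{theorem}

The classification theorem of \cite{BHP} is the case in which the $M^i_0$
are prime. The isomorphism obtained need not induce the given map
$M^1\to M^2$.

We consider pairs $(M,D)$ with $M\vDash T$ and $D$ a subgroup. Roughly, such
a pair is \emph{Kummer} if division points have as many conjugates over $D$
as linear relations allow, up to finite index, and the same is true in every
elementarily equivalent pair. There are three steps.
\begin{enumerate}[(i)]
\item If $N\prec M$, then $(M,N)$ is Kummer (Lemma~\ref{lem:models}).
\item If $(M,D)$ is Kummer and $(N,D\cap N)\prec(M,D)$, then $(M,D+N)$ is
Kummer (Proposition~\ref{prop:sum}).
\item If $(M,D)$ is Kummer and $D$ contains a model, then a map of covers
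given above $D$ extends above $M$ (Proposition~\ref{prop:extend}).
\end{enumerate}
For countable $M$, step (iii) is a back-and-forth argument. For uncountable
$M$ we write $(M,D)$ as the union of an elementary chain of smaller pairs,
and (ii) is exactly what is needed to apply the inductive hypothesis at each
link.

Section~\ref{sec:covers} records the linear algebra of covers.
Section~\ref{sec:class} proves Theorem~\ref{thm:class}, and
Section~\ref{sec:exp} proves Theorem~\ref{thm:exp}, with the arithmetic
postponed to Appendix~\ref{sec:kummer}.

\subsection{The literature}

Theorem~\ref{thm:exp} originates with Zilber \cite{Z}, who treated $\G_m$;
his proof was completed by Bays and Zilber \cite{BZ}. Gavrilovich
\cite{Gav} treated abelian varieties assuming the continuum hypothesis.

The proof in \cite{BHP} establishes quantifier elimination and
superstability for $\wh T$, builds models by local isolation, and decomposes
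a model into an independent system. It then proves atomicity over the
boundary of an $n$-cube of models by embedding it in an $(n+1)$-cube,
adapting Shelah's NOTOP argument \cite[XII]{ShCT}. For semiabelian varieties
one can instead reduce to categoricity of quasiminimal classes, proved
through excellence in \cite{BHHKK}, and by Haykazyan \cite{Hay} through
compatible infinitary embeddings indexed by the finite subsets of a basis.
As is explained in \cite{BHP}, that route does not reach general groups of
finite Morley rank. See \cite{BV} for a survey.

The proof below uses no independent systems or local isolation, and neither
quantifier elimination nor stability theory for $\wh T$. All types are
computed in $T$. Beyond the elementary theory of $\omega$-stable theories
and groups, Theorem~\ref{thm:class} requires only a theorem of Lascar
(Fact~\ref{fact:lascar}), which is also used in \cite{BHP}.

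Several ingredients are borrowed. Step (i) is due to Bays, Gavrilovich and
Hils \cite[\S6]{BGH}, by an argument going back to Gabber, and we include a
version of their proof. In step (ii), the comparison of a tuple with a copy
of itself by stationarity comes from the NOTOP argument as it appears in
\cite{BHP}, and subtracting the copy parallels the use of specialisations in
\cite{BZ}. Induction on cardinality along chains is familiar from Shelah's
work on excellence \cite{Sh87}. Our contribution is to formulate (ii) for an
arbitrary pair, where it has a short proof and can be iterated without
keeping any record of how $D$ was built. The appendix follows Ribet
\cite{Rib}, Bertrand \cite{Ber} and the appendix of \cite{BHP}.

\subsection{Notation}

We work in a monster model $\monst\vDash T$, and $\ind$ denotes non-forking
independence. Tuples are finite unless they are division sequences or
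enumerate a named set. Maps act on tuples co-ordinatewise, and we omit
cartesian exponents: for example, $a\in H+D$ means that $a-d\in H$ for some
tuple $d$ from $D$. We write $\Tor$ for the torsion subgroup of $\G$, and
$J^o$ for the connected component of a definable group $J$.

\section{Covers}\label{sec:covers}

\subsection{Division sequences}

Multiplication by $n$ on $\G$ is surjective, so by additivity of rank it has
finite kernel. Hence every model of $T$ contains $\Tor$, and every $H$ is
divisible.

A \emph{division sequence} for a tuple $a$ is a sequence $\wh a=(a_n)_n$
with $a_1=a$ and $ma_{mn}=a_n$. Its terms are algebraic over $a$. Two
division sequences for $a$ differ by a sequence of torsion points. Let
\[ \Lambda_H:=\{t\in\wh H: t_1=0\} \]
be the Tate module of $H$. Then $m\Lambda_H=\{t\in\wh H:t_m=0\}$.

\subsection{Axioms}

A \emph{linear formula} is one built from predicates for the groups $H$
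using conjunction and existential quantification. A linear formula $\phi$
defines a subgroup $\phi(\G)$ of a power of $\G$, possibly disconnected. The
graphs of equality and of addition are among the groups $H$.

\begin{definition}
A \emph{cover} of $M\vDash T$ is a $\Q$-vector space $V$, with a
homomorphism $\rho:V\to M$ and an interpretation of each $H\le\G^n$ as a
subspace $H(V)\le V^n$, such that:
\begin{enumerate}[({C}1)]
\item the graphs of equality and addition are interpreted as those of $V$;
\item $\rho(H(V))=H(M)$;
\item if $\phi$ is linear and $\phi(\G)^o=H$, then $\phi(V)=H(V)$.
\end{enumerate}
For $v\in V$, we write $\wh v$ for the division sequence $(\rho(v/n))_n$.
\end{definition}

In particular, $\rho$ is surjective and preserves linear formulas, and
linear formulas define subspaces in $V$.

\begin{lemma}\label{lem:cover}
If $(\wt M,M)\vDash\wh T$, then $\wt M$ is a cover of $M$, with $H$
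interpreted by the predicate $\wh H$. Moreover $\rho_n(x)=\rho(x/n)$.
\end{lemma}
\begin{proof}
These assertions are first-order, so we need only check them for $\wh\G$.
There (C1) and the formula for $\rho_n$ are clear, and (C2) holds because
$H$ is divisible.

Let $J$ be a definable subgroup of a power of $\G$. Since $J^o$ is divisible
and $J/J^o$ is finite, we have $\wh J=\wh{J^o}$ and $\Ext(\Q,J)=0$. So on
definable subgroups, $\Hom(\Q,-)$ commutes with images under projections, as
well as with products and intersections. By induction on $\phi$ we get
$\phi(\wh\G)=\wh{\phi(\G)}$, and (C3) follows.
\end{proof}

\subsection{Morphisms}

Let $\rho:V\to M$ and $\rho':V'\to M$ be covers. If $D\le M$ is divisible
and contains $\Tor$, then $V_D:=\rho^{-1}(D)$ is a subspace of $V$. By (C2),
for any tuple $v\in V$,
\begin{equation}\label{eq:lift}
\rho(v)\in H+D\quad\Longleftrightarrow\quad v\in H(V)+V_D.
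\end{equation}

\begin{definition}
A \emph{morphism} on a subspace $U\le V$ is a linear map $\sigma:U\to V'$
which, for each $H$, sends the tuples from $U$ lying in $H(V)$ into $H(V')$.
It \emph{lies over} a partial elementary map $\tau$ of $M$ if
$\rho'\sigma=\tau\rho$ on $U$. An \emph{isomorphism} between subspaces of
$V$ and $V'$ is a bijective morphism whose inverse is a morphism.
\end{definition}

By (C3), a morphism preserves every linear formula, the quantifiers being
evaluated in $V$ and $V'$. The next lemma lets us forget about inverses.

\begin{lemma}\label{lem:five}
Let $\sigma:V\to V'$ be a morphism lying over an automorphism of $M$. If
$\sigma$ restricts to an isomorphism $V_{\Tor}\to V'_{\Tor}$, then $\sigma$
is an isomorphism.
\end{lemma}
\begin{proof}
For each $H$, the map $\sigma$ takes the exact sequence
\[ 0\to H(V)\cap\ker\rho\to H(V)\to H(M)\to0 \]
to the corresponding sequence for $V'$, bijectively on the outer terms. So
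it is bijective on the middle terms. This includes the case $H=\G$.
\end{proof}

\section{Classification of covers}\label{sec:class}

\subsection{Kummer pairs}

For a tuple $a$ and a set $X\supseteq\Tor$, the map $g\mapsto g\wh a-\wh a$
is a homomorphism on $\Aut(\monst/Xa)$, and does not depend on the choice of
division sequence $\wh a$. Its image is the group
\[ Z(a/X):=\{t\in\Lambda_{\G}:\wh a+t\equiv_X\wh a\}. \]

\begin{lemma}\label{lem:index}
For any tuple $c$, the index of $Z(a/Xc)$ in $Z(a/X)$ is finite.
\end{lemma}
\begin{proof}
By $\omega$-stability, $\tp(c/Xa)$ has finitely many extensions to
$\acl(Xa)$. So the $g\in\Aut(\monst/Xa)$ which fix $\tp(c/\acl(Xa))$ form a
subgroup of finite index. For such a $g$, choose
$h\in\Aut(\monst/\acl(Xa))$ with $hgc=c$. Then $hg$ fixes $Xac$, and
$hg\wh a=g\wh a$.
\end{proof}

\begin{definition}
A \emph{pair} $(M,D)$ is a model of $T$ with a predicate for a divisible
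subgroup $D\supseteq\Tor$. Consider the following condition.
\begin{itemize}
\item[(K)] For each tuple $a\in M$ there are $H$ and $m>0$ such that
\[ a\in H+D\qquad\text{and}\qquad m\Lambda_H\subseteq Z(a/D). \]
\end{itemize}
A pair is \emph{Kummer} if every pair elementarily equivalent to it
satisfies (K).
\end{definition}

Condition (K) passes to elementary substructures, since $a\in H+D$ is a
first-order statement and $Z(a/D)$ grows when $D$ shrinks.

\subsection{Kummer theory over models}

\begin{lemma}[\cite{BGH}]\label{lem:models}
If $N\prec M$, then $(M,N)$ is a Kummer pair.
\end{lemma}
\begin{proof}
The hypothesis is preserved by elementary equivalence of pairs, so it is
enough to prove (K). Let $a\in M$ and $p:=\tp(a/N)$. Take a Morley sequence
$a^1,a^2,\dots$ in $p$, put $s^k:=a^1+\dots+a^k$, and let $q_k$ be the global
non-forking extension of $\tp(s^k/N)$.

For any $c\vDash p$, the translate $q_k+c$ extends $\tp(s^{k+1}/N)$. So
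$\RM(q_k)\le\RM(q_{k+1})$. As the ranks are bounded, we can fix $k$ for
which equality holds, and then $q_k+c=q_{k+1}$ for every $c\vDash p$. Thus
all realisations of $p$ lie in one coset of the stabiliser $H$ of $q_k$,
which is an $N$-definable group. This coset is $N$-invariant, hence
$N$-definable, and so has a point in $N$. Subtracting that point from $a$
changes neither $H$ nor $Z(a/N)$, so we may assume $a\in H$. Now $q_k$ is an
$H$-invariant type in $H$. Therefore $H$ is connected, and $s:=s^k$ is
generic in $H$ over $N$.

Choose $\wh s\in\wh H$ and let $t\in\Lambda_H$. For each $n$, both $s_n$ and
$s_n+t_n$ are generic in $H$ over $N$, and so have the same type over $N$.
Any finitely many terms of a division sequence are multiples of a single
term, so $\wh s+t\equiv_N\wh s$. Hence $\Lambda_H\subseteq Z(s/N)$. By
Lemma~\ref{lem:index}, there is $m>0$ with
\[ m\Lambda_H\subseteq Z(s/Na^1\dots a^k)\subseteq
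\sum_{i\le k}Z(a^i/N)=Z(a/N). \]
The second inclusion holds because a sum of division sequences for the $a^i$
is a division sequence for $s$.
\end{proof}

\subsection{Adding a submodel}

\begin{proposition}\label{prop:sum}
If $(M,D)$ is a Kummer pair and $(N,D\cap N)\prec(M,D)$, then $(M,D+N)$ is a
Kummer pair.
\end{proposition}
\begin{proof}
The hypotheses depend only on $\Th(M,D,N)$. Any pair elementarily equivalent
to $(M,D+N)$ embeds elementarily in $(M',D'+N')$ for a sufficiently
saturated model $(M',D',N')$ of that theory. So it suffices to prove (K) for
$(M,D+N)$.

Put $C:=D\cap N$, and let $(M^*,D^*,N^*)\succ(M,D,N)$ be
$|M|^+$-saturated. Then $(N^*,D^*\cap N^*)$ is an $|M|^+$-saturated
elementary extension of $(N,C)$, so there is an elementary embedding
\[ j:(M,D)\to(N^*,D^*\cap N^*) \]
fixing $N$ pointwise. We regard $M^*$ as an elementary submodel of $\monst$.
Since $N^*\prec M^*$, the map $j$ is elementary in $\monst$.

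Let $a\in M$. Choose a tuple $b\in N$ with $a\ind_{Db}N$. Since
$(N,C)\prec(M,D)$, the type $\tp(D/N)$ is finitely satisfiable in $C$, so
$D\ind_CN$. By transitivity,
\begin{equation}\label{eq:ind}
aD\ind_AN,\qquad\text{where }A:=\acl^\eq(Cb)\subseteq N^\eq.
\end{equation}

\begin{claim*}
$Z(a-ja/D^*ab)\subseteq Z(a/D+N)$.
\end{claim*}
\begin{proof}
Let $g\in\Aut(\monst)$ fix $D^*$, $a$, $b$ and $a-ja$ pointwise. Then $g$
fixes $ja$, so
\[ g\wh a=\wh a+t,\qquad g(j\wh a)=j\wh a+t' \]
with $t,t'\in\Lambda_\G$. We must show that $t-t'\in Z(a/D+N)$.

We have $(\wh a,D)\equiv_A(j\wh a,jD)$. Apply $g$, which permutes $A$ and
fixes $D$ and $jD$ pointwise. This gives the first equivalence in
\[ (\wh a+t,\,D)\equiv_A(j\wh a+t',\,jD)\equiv_A(\wh a+t',\,D), \]
and the second holds because $j$ fixes $A$ and $t'$. The two outer tuples
are algebraic over $aD$, so by \eqref{eq:ind} each is independent from $N$
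over $A$. Types over $A$ are stationary, so they have the same type over
$N$. That is, $\wh a+t\equiv_{DN}\wh a+t'$. Subtracting $t'$, whose terms
lie in $N$, proves the claim.
\end{proof}

Since $(M^*,D^*)$ satisfies (K), there are $H$ and $m>0$ with
\[ a-ja\in H+D^*\qquad\text{and}\qquad m\Lambda_H\subseteq Z(a-ja/D^*). \]
The first statement gives $a\in H+D^*+N^*$, and hence $a\in H+D+N$ by
elementarity. The second, with Lemma~\ref{lem:index} and the claim, gives
$m'\Lambda_H\subseteq Z(a/D+N)$ for some $m'>0$.
\end{proof}

\subsection{Countable extensions}

We first need to extend elementary maps within a model of $T$ which may not
be saturated. For algebraic groups this only requires a transcendence basis.
In general we use the following standard consequence of Zilber's
indecomposability theorem.

\begin{fact}[Lascar \cite{Las}; see also {\cite[Chapter 2]{Poi}}]
\label{fact:lascar}
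Let $N_0\vDash T$. There are finitely many strongly minimal sets $S_i$ in
$T^\eq$, defined over $N_0$, with the following property: if
$N_0\prec N'\prec N$ and $S_i(N')=S_i(N)$ for all $i$, then $N'=N$.
\end{fact}

Say that $N$ is \emph{homogeneous over} $D$ if, whenever
$D\subseteq X\subseteq N$, each elementary permutation of $X$ fixing $D$
pointwise extends to an automorphism of $N$.

\begin{lemma}\label{lem:homog}
If $N=\acl(D)$, or if $D$ contains some $N_0\prec N$, then $N$ is
homogeneous over $D$.
\end{lemma}
\begin{proof}
The first case is clear. In the second, let $g$ be a permutation of $X$ as
above. Take $B\subseteq\bigcup_iS_i(N)$ maximal with $B\ind_{N_0}X$. By
stationarity, $g\cup\id_B$ is elementary. By maximality and strong
minimality, each $S_i(N)$ is algebraic over $XB$. So by
Fact~\ref{fact:lascar}, no proper elementary submodel of $N^\eq$ contains
$XB$. Prime models exist over all sets, so $N^\eq$ is prime over $XB$, and
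$g\cup\id_B$ extends to an elementary embedding of $N^\eq$ in itself. The
image contains $XB$, so the embedding is onto.
\end{proof}

For the rest of this section, $\rho:V\to M$ and $\rho':V'\to M$ are covers.

\begin{lemma}\label{lem:countable}
Let $N\prec M$ be countable. Suppose that $(N,D)$ satisfies (K) and that $N$
is homogeneous over $D$. Then any morphism on $V_D$ lying over an
automorphism of $N$ extends to a morphism on $V_N$ lying over a (possibly
different) automorphism of $N$.
\end{lemma}
\begin{proof}
We add one vector at a time.

\begin{claim*}
Let $U$ be spanned by $V_D$ and a tuple $u\in V_N$. Let $\sigma$ be a
morphism on $U$ lying over $\tau\in\Aut(N)$, and let $v$ be an element of
$V_N$. Then $\sigma$ extends to a morphism on $U+\Q v$ lying over an
automorphism of $N$ which agrees with $\tau$ at $\rho(v)$.
\end{claim*}
\begin{proof}
Assume $v\notin U$. Among the linear formulas $\phi(x,e)$ with $e\in U$
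which hold of $v$, choose one for which $K:=\phi(\G,0)^o$ has least rank.
Since $\sigma$ preserves $\exists x\,\phi$, the set $P:=\phi(V',\sigma e)$
is non-empty. By (C3) it is a coset of $K(V')$.

Let $\psi(x,f)$ be any other linear formula over $U$ which holds of $v$. By
minimality, $\phi\wedge\psi$ gives the same group $K$. So
\begin{equation}\label{eq:min}
K\le\psi(\G,0),
\end{equation}
and $K(V')\le\psi(V',0)$ by (C3). Also $P$ meets $\psi(V',\sigma f)$, since
$\sigma$ preserves $\exists x(\phi\wedge\psi)$. Hence
$P\subseteq\psi(V',\sigma f)$. After clearing denominators, the statement
that a given tuple from $U+\Q v$ lies in some $H(V)$ is such a formula
$\psi(v,f)$. So for every $v'\in P$, setting $v\mapsto v'$ extends $\sigma$
to a morphism on $U+\Q v$.

It remains to choose $v'$. Apply (K) to $\rho(u,v)$, obtaining $H$ and $m$.
By \eqref{eq:lift}, $(u,v)-w\in H(V)$ for some tuple $w\in V_D$. This is a
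linear condition on $v$ over $U$, so \eqref{eq:min} yields $0\times K\le H$.
Therefore
\begin{equation}\label{eq:fibre}
0\times m\Lambda_K\subseteq Z(\rho(u,v)/D).
\end{equation}

For $v'\in P$, put $t:=\wh{v'}-\tau\wh v$. For each $n$, the formula $\phi$
holds in $M$ of both $\rho'(v'/n,\sigma e/n)$ and $\tau\rho(v/n,e/n)$.
Subtracting, we get $\phi(t_n,0)$. So $t$ is a division sequence in
$\phi(M,0)$, and thus $t\in\wh K$. By (C2) there is $y\in K(V')$ with
$\rho'(y)=t_m$. Replacing $v'$ by $v'-my$, we arrange that $t_m=0$. Then $t$
lies in $m\Lambda_K$, and so does $\tau^{-1}t$.

By \eqref{eq:fibre}, some $g\in\Aut(\monst/D)$ fixes $\wh u$ and sends
$\wh v$ to $\wh v+\tau^{-1}t$. The group $\rho(U+\Q v)$ is generated by $D$
and the terms of $\wh u$ and $\wh v$, and it contains $\Tor$, so $g$
permutes it. By homogeneity we may take $g\in\Aut(N)$. Now $g$ fixes
$\rho(U)$ and $\rho(v)$, and $\tau g\wh v=\wh{v'}$. So the extension
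$v\mapsto v'$ lies over $\tau g$, as required.
\end{proof}

Enumerate $N$ as $(c_i)_{i<\omega}$. For each $i$ in turn, apply the claim
to a lift of $c_i$, and then to a lift of $\tau^{-1}(c_i)$, where $\tau$ is
the current automorphism. Since $\ker\rho\subseteq V_D$, the union of the
resulting morphisms is defined on all of $V_N$. Once a lift of $c$ is in the
domain, all later automorphisms agree at $c$. So the automorphisms converge
pointwise to an elementary map $N\to N$, over which the union lies. The
steps of the second kind make this map surjective.
\end{proof}

\subsection{Classification}

\begin{proposition}\label{prop:extend}
Let $N\prec M$, and let $(N,D)$ be a Kummer pair such that $D$ contains an
elementary submodel of $N$. Then any morphism $\sigma$ on $V_D$ lying over
an automorphism $\tau$ of the pair $(N,D)$ extends to a morphism on $V_N$
lying over an automorphism of $N$.
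\end{proposition}
\begin{proof}
We argue by induction on $\kappa:=|N|$, for all $N$ and $D$ at once.
Lemmas~\ref{lem:homog} and~\ref{lem:countable} give the countable case.

If $\kappa$ is uncountable, write the structure $(N,D,\tau)$ as the union of
a continuous elementary chain
$(N_\alpha,D_\alpha,\tau|_{N_\alpha})_{\alpha<\kappa}$, where
$|N_\alpha|<\kappa$ and $D_0$ contains a countable elementary submodel of
$N$. Each $(N_\alpha,D_\alpha)$ is Kummer. We construct an increasing chain
of morphisms $\sigma_\alpha$ on $V_{N_\alpha}$, such that $\sigma_\alpha$
lies over some $\tau_\alpha\in\Aut(N_\alpha)$ and agrees with $\sigma$ on
$V_{D_\alpha}$. Their union will be the required extension.

The inductive hypothesis provides $\sigma_0$, and at limits we take unions.
Given $\sigma_\alpha$, put $E:=D_{\alpha+1}+N_\alpha$. By
Proposition~\ref{prop:sum}, $(N_{\alpha+1},E)$ is Kummer. We have
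\[ V_E=V_{D_{\alpha+1}}+V_{N_\alpha},\qquad
V_{D_{\alpha+1}}\cap V_{N_\alpha}=V_{D_\alpha}, \]
so $\sigma$ and $\sigma_\alpha$ together define a linear map
$\sigma':V_E\to V'$. We obtain $\sigma_{\alpha+1}$ by applying the inductive
hypothesis to $\sigma'$, once we have checked two things.

\emph{The map $\sigma'$ is a morphism.} Suppose $x+y\in H(V)$, with tuples
$x\in V_{D_{\alpha+1}}$ and $y\in V_{N_\alpha}$. Then
$\rho(y)\in H+D_{\alpha+1}$, so $\rho(y)\in H+D_\alpha$ by elementarity. By
\eqref{eq:lift} there is $z\in V_{D_\alpha}$ with $y-z\in H(V)$. Then
$x+z\in H(V)$ too, and
\[ \sigma'(x+y)=\sigma(x+z)+\sigma_\alpha(y-z)\in H(V'). \]

\emph{It lies over an automorphism of $(N_{\alpha+1},E)$.} The automorphism
$g:=\tau^{-1}\tau_\alpha$ of $N_\alpha$ fixes $D_\alpha$ pointwise. If a
formula with parameters in $D_{\alpha+1}$ distinguished a tuple
$c\in N_\alpha$ from $gc$, then by elementarity of the pairs so would a
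formula with parameters in $D_\alpha$, which is impossible. So
$g\cup\id_{D_{\alpha+1}}$ is elementary. By Lemma~\ref{lem:homog} it extends
to some $g'\in\Aut(N_{\alpha+1})$. Then $\tau g'$ agrees with $\tau$ on
$D_{\alpha+1}$ and with $\tau_\alpha$ on $N_\alpha$. So it maps $E$ onto
$E$, and $\sigma'$ lies over it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Identify $M^1$ with $M^2$ by the given extension, and write $M$ and $M_0$
for $M^i$ and $M^i_0$. By Lemma~\ref{lem:cover}, $V:=\wt M^1$ and
$V':=\wt M^2$ are covers of $M$. We are given an isomorphism
$V_{M_0}\to V'_{M_0}$ lying over the identity. By Lemma~\ref{lem:models} and
Proposition~\ref{prop:extend}, it extends to a morphism $\sigma:V\to V'$
lying over some $\tau\in\Aut(M)$, which necessarily fixes $M_0$ pointwise.
By Lemma~\ref{lem:five}, $\sigma$ is an isomorphism. Since $\sigma$ is
linear, $(\sigma,\tau)$ also respects each $\rho_n$.
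\end{proof}

\section{Exponential maps of split semiabelian varieties}\label{sec:exp}

Let $\G=A\times\G_m^r$ and $k_0$ be as in Theorem~\ref{thm:exp}; we may
assume $\G\ne0$. Give $\G$ a predicate for each $k_0$-closed subset of each
of its powers, and let $T$ be the resulting theory. For $F\ge k_0$
algebraically closed, $\G(F)$ is bi-interpretable with the field $F$ with
constants for $k_0$: if $f\in k_0(\G)$ is non-constant, then
$(x,y)\mapsto f(x)+f(y)$ exhibits $F$ as a quotient of a definable set. So
the automorphisms of $\G(F)$ are exactly the maps induced by $\Aut(F/k_0)$.

A connected algebraic subgroup $H\le\G^n$ is the product of an abelian
subvariety of $A^n$ and a subtorus. By Poincar\'e reducibility, it is the
image of an endomorphism of $\G^n$, that is, of a matrix over $\er$. In
particular $H$ is defined over $k_0$. Thus $T$ satisfies the assumptions of
Subsection~\ref{ssec:plan}.

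\subsection{$\er$-module homomorphisms as covers}

\begin{lemma}\label{lem:lie}
Any surjective $\er$-module homomorphism $\rho:L\G\to\G(\C)$ is a cover,
with $H$ interpreted as its Lie algebra $LH$.
\end{lemma}
\begin{proof}
(C1) is clear. (C3) holds because, in characteristic $0$, passing to the Lie
algebra commutes with products, intersections and images of algebraic
groups, and depends only on the connected component. For (C2), write
$H=\epsilon(\G^n)$ with $\epsilon$ a matrix over $\er$. Then
$LH=\epsilon(L\G^n)$, so $\rho(LH)=\epsilon(\rho(L\G^n))=H(\C)$.
\end{proof}

\subsection{Kummer theory and the characterisation}

Let $M_0:=\G(\Qbar)=\acl(\emptyset)$. In our terms, Kummer theory over
number fields takes the following form, proved in
Appendix~\ref{sec:kummer}.

\begin{proposition}\label{prop:arith}
The pair $(M_0,\Tor)$ satisfies (K).
\end{proposition}

\begin{theorem}\label{thm:torsion}
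Let $F\ge k_0$ be algebraically closed, and let $V$ and $V'$ be covers of
$M:=\G(F)$. Any isomorphism $V_{\Tor}\to V'_{\Tor}$ lying over an
automorphism of $M$ extends to an isomorphism $V\to V'$ lying over an
automorphism of $M$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:arith} and Lemmas~\ref{lem:homog}
and~\ref{lem:countable}, the given map extends to a morphism on $V_{M_0}$
lying over an automorphism of $M_0$. That automorphism comes from
$\Gal(\Qbar/k_0)$, so it extends to an automorphism of the pair $(M,M_0)$.
Lemma~\ref{lem:models} and Proposition~\ref{prop:extend} now extend the
morphism to $V$, and Lemma~\ref{lem:five} shows that the result is an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By Lemma~\ref{lem:lie}, $\rho$ and $\rho'$ make $L\G$ into covers $V$ and
$V'$ with the same subspaces $LH$. Both $V_{\Tor}$ and $V'_{\Tor}$ equal the
$\Q$-span of the common kernel. By hypothesis, the identity on this space
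lies over the identity of $\G(\C)$. By Theorem~\ref{thm:torsion}, it extends
to an isomorphism $\sigma$ with $\rho'\sigma=\tau\rho$ for some
$\tau\in\Aut(\C/k_0)$. The graph of each $\eta\in\er$ is one of the groups
$H$, so $\sigma$ is $\er$-linear.
\end{proof}

\appendix
\section{Kummer theory over number fields}\label{sec:kummer}

Proposition~\ref{prop:arith} is known: see \cite[Theorem 5.2]{Ber} for
abelian varieties, and the appendix of \cite{BHP} for products with tori.
For completeness we derive it from the same finiteness theorems. The method
is theirs, except that we use a homothety to separate the abelian and toric
factors.

\subsection{Finiteness theorems}

Besides the Mordell--Weil theorem and the $S$-unit theorem, we use two
results on an abelian variety $A$ over a number field $k$.

\begin{fact}[Serre \cite{Ser}; see {\cite[Th\'eor\`eme 3]{Win}}]
\label{fact:serre}
There is $e>0$ such that, for every $u\in\wh\Z^\times$, some element of
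$\Gal(\Qbar/k)$ acts on the torsion of $A$ as multiplication by $u^e$. Here
$\wh\Z=\prod_\ell\Z_\ell$ is the profinite completion of $\Z$.
\end{fact}

\begin{fact}[Faltings \cite{Fal}]\label{fact:faltings}
Up to $k$-isomorphism, only finitely many abelian varieties are
$k$-isogenous to $A$.
\end{fact}

\subsection{Openness}

\begin{proof}[Proof of Proposition~\ref{prop:arith}]
Let $a\in M_0$ be a tuple, and let $H$ be the connected component of the
Zariski closure of $\Z a$. Since $H$ is divisible, $a\in H+\Tor$.
Translating by a torsion point does not change $Z(a/\Tor)$, so we may assume
that $\Z a$ is a dense subgroup of $H$. Write $H\cong B\times\G_m^s$ over
$k_0$, with $B$ an abelian subvariety of a power of $A$. Put
\[ k:=k_0(a),\quad k_\infty:=k(\Tor),\quad
\Gamma:=\Gal(k_\infty/k),\quad R:=\End_k(H). \]
Choose $\wh a\in\wh H$. Then
$Z:=\{g\wh a-\wh a:g\in\Gal(\Qbar/k_\infty)\}$ is a closed subgroup of the
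profinite group $\Lambda_H$, and is contained in $Z(a/\Tor)$. We will find
$m>0$ with $m\Lambda_H\subseteq Z$.

Take $e$ as in Fact~\ref{fact:serre}. Let $\lambda\in\wh\Z^\times$ have
component $3^e$ at the prime $2$ and component $2^e$ at all other primes,
and let $\gamma\in\Gamma$ act as $\lambda$ on the torsion of $A$. By the
Weil pairing, $\gamma$ acts as $\lambda^2$ on roots of unity. (If $A=0$,
such a $\gamma$ exists for suitable $e$ because the cyclotomic character has
open image.) So $\gamma$ is central in $\Gamma$. The integer
$c_1:=(4^e-1)(9^e-1)$ is divisible in $\wh\Z$ by $\lambda^2-1$, and hence by
$\lambda-1$.

\begin{claim}\label{cl:descent}
If $x\in H(k_\infty)$ has a positive multiple in $H(k)$, then
$c_1x\in H(k)+\Tor$.
\end{claim}
\begin{proof}
This is the argument of Sah's lemma. On the torsion of $H$ we have
$c_1=\theta(\gamma-1)$, where $\theta$ is a scalar on each of the two
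factors and so commutes with $\Gamma$. For $g\in\Gamma$, both $(g-1)x$ and
$\zeta:=(\gamma-1)x$ are torsion, and
\[ c_1(g-1)x=\theta(\gamma-1)(g-1)x=(g-1)\theta\zeta. \]
So $c_1x-\theta\zeta$ is fixed by $\Gamma$.
\end{proof}

\begin{claim}\label{cl:isogeny}
There is $c_2>0$ such that, for each finite $\Gamma$-invariant subgroup
$W\le H$, some $\eta\in R$ satisfies
$c_2\ker\eta\subseteq W\subseteq\ker\eta$.
\end{claim}
\begin{proof}
Let $W_1\le B$ and $W_2\le\G_m^s$ be the projections of $W$. The operator
$\gamma-\lambda$ preserves $W$, kills $W_1$, and acts on $W_2$ as
$\lambda(\lambda-1)$. So $0\times c_1W_2\subseteq W$, and therefore
$c_1(W_1\times W_2)\subseteq W$.

Now $\G_m^s/W_2\cong\G_m^s$ over $k$. By Fact~\ref{fact:faltings}, there is
a $k$-isogeny $B/W_1\to B$ whose kernel is killed by an integer $d>0$
independent of $W$. Let $\eta$ be the resulting composite
$H\to H/(W_1\times W_2)\to H$, and take $c_2:=c_1d$.
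\end{proof}

The group $Ra$ is finitely generated. So for a suitable finite set $S$ of
places, every point of $H(k)$ with a positive multiple in $Ra$ has
$S$-units as its toric co-ordinates. By the Mordell--Weil and $S$-unit
theorems, these points form a finitely generated group. Hence some $c_3>0$
multiplies all of them into $Ra$.

Fix $n>0$ and let $W:=\{t_n:t\in Z\}$, a subgroup of the $n$-torsion $H[n]$.
It is $\Gamma$-invariant, because $a$ is $k$-rational and $k_\infty/k$ is
Galois. Take $\eta$ as in Claim~\ref{cl:isogeny}. Since $\eta$ kills $W$,
the point $x:=\eta a_n$ lies in $H(k_\infty)$, and $nx=\eta a\in Ra$. By
Claim~\ref{cl:descent} and the choice of $c_3$, there is $\eta'\in R$ such
that $c_1c_3x-\eta'a$ is torsion. Multiplying by $n$, we see that
$(c_1c_3\eta-n\eta')a$ is torsion. As $\Z a$ is dense in the connected group
$H$, it follows that $c_1c_3\eta=n\eta'$. Thus
$c_1c_3H[n]\subseteq\ker\eta$, and so $mH[n]\subseteq W$ for
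$m:=c_1c_2c_3$.

Since $m$ does not depend on $n$ and $Z$ is closed, $m\Lambda_H\subseteq Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} J. T. Baldwin and A. Villaveces, \emph{Zilber's notion of
logically perfect structure: universal covers}, arXiv:2302.04650.

\bibitem{BGH} M. Bays, M. Gavrilovich and M. Hils, \emph{Some definability
results in abstract Kummer theory}, Int. Math. Res. Not. (2014),
3975--4000; arXiv:1112.6012.

\bibitem{BHHKK} M. Bays, B. Hart, T. Hyttinen, M. Kes\"al\"a and J. Kirby,
\emph{Quasiminimal structures and excellence}, Bull. London Math. Soc. 46
(2014), 155--163; arXiv:1210.2008.

\bibitem{BHP} M. Bays, B. Hart and A. Pillay, \emph{Universal covers of
commutative finite Morley rank groups}, J. Inst. Math. Jussieu 19 (2020),
767--799; arXiv:1403.4883.

\bibitem{BZ} M. Bays and B. Zilber, \emph{Covers of multiplicative groups of
algebraically closed fields of arbitrary characteristic}, Bull. London Math.
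Soc. 43 (2011), 689--702; arXiv:0704.3561.

\bibitem{Ber} D. Bertrand, \emph{Galois descent in Galois theories}, in
Arithmetic and Galois theories of differential equations, S\'emin. Congr.
23, Soc. Math. France, 2011, 1--24.

\bibitem{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche
Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem{Gav} M. Gavrilovich, \emph{Model theory of the universal covering
spaces of complex algebraic varieties}, D.Phil. thesis, Oxford, 2006.

\bibitem{Hay} L. Haykazyan, \emph{Categoricity in quasiminimal pregeometry
classes}, J. Symb. Log. 81 (2016), 56--64; arXiv:1308.1892.

\bibitem{Las} D. Lascar, \emph{Les groupes $\omega$-stables de rang fini},
Trans. Amer. Math. Soc. 292 (1985), 451--462.

\bibitem{Poi} B. Poizat, \emph{Stable groups}, Math. Surveys Monogr. 87,
Amer. Math. Soc., 2001.

\bibitem{Rib} K. Ribet, \emph{Kummer theory on extensions of abelian
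varieties by tori}, Duke Math. J. 46 (1979), 745--761.

\bibitem{Ser} J.-P. Serre, \emph{R\'esum\'e des cours de 1985--1986} and
\emph{Lettre \`a Ken Ribet du 7/3/1986}, in \OE uvres IV, Springer, 2000.

\bibitem{Sh87} S. Shelah, \emph{Classification theory for nonelementary
classes I, Parts A and B}, Israel J. Math. 46 (1983), 212--273.

\bibitem{ShCT} S. Shelah, \emph{Classification theory and the number of
non-isomorphic models}, second edition, North-Holland, 1990.

\bibitem{Win} J.-P. Wintenberger, \emph{D\'emonstration d'une conjecture de
Lang dans des cas particuliers}, J. Reine Angew. Math. 553 (2002), 1--16.

\bibitem{Z} B. Zilber, \emph{Covers of the multiplicative group of an
algebraically closed field of characteristic zero}, J. London Math. Soc. 74
(2006), 41--58; arXiv:math/0401301.

\end{thebibliography}
\end{document}
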